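\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Id}{Id}

\title{Sharp obstructions to continuous sub-actions\\ at fixed points in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garibaldi and Inoquio-Renteria showed that a regularly varying neutral fixed point of an interval map prevents some potentials from having continuous sub-actions, and they predicted a similar phenomenon in higher dimension. We prove this in sharp form. If a fixed point of a $C^2$ map has $\nu\ge1$ eigenvalues of modulus one, then either an iterate is the identity on its center manifold, or some $1/\nu$-H\"older potential has no continuous sub-action, even locally. The exponent is optimal. For locally maximal fixed points we obtain a sharp integral condition, with no regular variation, in which the Jordan blocks intervene. On compact metric spaces we give a necessary and sufficient condition when there are countably many homoclinic orbits, and we show that no local criterion exists in general.

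\medskip\noindent\textbf{Keywords:} ergodic optimization, sub-actions, modulus of continuity, non-hyperbolic fixed points.
\end{abstract}

\section{Introduction}

Consider a Borel map $T$ of a compact metric space $(X,d)$ with a fixed point $p$, and a continuous \emph{potential} $f:X\to\mathbb R$. Write $m(f,T)$ for the supremum of $\int f\,d\mu$ over the invariant probabilities $\mu$. A \emph{sub-action} is a solution $u$ of
\begin{equation}\label{sub}
f+u-u\circ T\le m(f,T).
\end{equation}
Continuous sub-actions locate the maximizing measures (see \cite{Jen19}). For transitive expanding or hyperbolic systems, every H\"older potential has one \cite{CLT01,Bou01}.

A single neutral fixed point can destroy this property. Morris \cite{Mor09} found an $s$-H\"older counterexample for $x\mapsto x+x^{1+s}$ mod $1$. Garibaldi and Inoquio-Renteria \cite[Theorem 1]{GI18} treated interval maps of the form $x(1\pm V(x))$ near $0$, with $V$ increasing and regularly varying of positive index. They obtained a counterexample with concave modulus of continuity $\omega$ whenever
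\begin{equation}\label{GI}
\liminf_{r\to0}\omega(r)/V(r)>0,
\end{equation}
and they expected the obstruction to persist in higher dimension.

Jenkinson, Zhang and Zhao \cite{JZZ26} recently developed convergence--divergence criteria for this problem. For maps of Manneville--Pomeau type with exponent $s\in(0,1)$, they prove existence when $\int_0\omega(r)r^{-1-s}dr<\infty$. Their Theorem~C is a non-existence criterion at \emph{weakly repelling} fixed points, a notion that requires $d(Tx,p)>d(x,p)$ near $p$ (see the account in \cite{JZ26}). Jenkinson and Zhao \cite{JZ26} proved that the Dini condition $\int_0\omega(r)\,dr/r<\infty$ is necessary on infinite hyperbolic basic sets. Their counterexamples have no bounded sub-action, whereas we are concerned only with continuous ones.

Our purpose is to treat fixed points of every type, including neutral saddles, elliptic points, points with Jordan blocks and points accumulated by other invariant sets. We claim no priority for weakly repelling points.

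\subsection{Statement of the results}

Throughout, $T$ is continuous near $p$, and $\omega\not\equiv0$ is a concave modulus of continuity. We denote by $\mathscr C^\omega(X)$ the space of functions having a multiple of $\omega$ as modulus. We say that \emph{$p$ obstructs $\omega$} if there is $f\in\mathscr C^\omega(X)$, with $m(f,T)=f(p)$, such that no continuous $u$ satisfies \eqref{sub} on a neighborhood of $p$. In particular, such an $f$ has no continuous sub-action.

A sequence with $Tx_n=x_{n+1}$ is a \emph{segment}, a \emph{half-orbit} or a \emph{full orbit} according as it is indexed by a finite interval, a half-line (in either direction) or $\mathbb Z$. The point $p$ is \emph{locally maximal} if some neighborhood contains no full orbit other than the constant one at $p$.

In the first two theorems, $X$ is a compact Riemannian manifold and $p$ is an interior point. Nothing is assumed about the dynamics away from $p$.

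\begin{theorem}\label{t1}
Suppose that $|T(x)-Ax|\le|x|V(|x|)$ in a chart centered at $p$, where $V$ is positive and non-decreasing, $V(0^+)=0$, and the linear map $A$ has eigenvalues of modulus one. Let $k$ be the largest size of a Jordan block for these eigenvalues. If $p$ is locally maximal and
\begin{equation}\label{div}
\int_0\frac{\omega(r)}{V(r)^{1/k}}\,\frac{dr}{r}=\infty,
\end{equation}
then $p$ obstructs $\omega$. The same holds for $X=[0,1]$, $p=0$ and $A=1$.
\end{theorem}

For $C^2$ maps, local maximality can be removed. Let $\nu$ be the number of eigenvalues of $DT(p)$ of modulus one, counted with algebraic multiplicity. We call $p$ \emph{Morse--Bott} if some iterate of $T$ fixes every point of a $\nu$-dimensional submanifold through $p$. This includes the hyperbolic case $\nu=0$.

\begin{theorem}\label{t2}
Let $T$ be $C^2$ near $p$. If $p$ is Morse--Bott, it obstructs no H\"older modulus. Otherwise it obstructs $\omega(r)=r^{1/\nu}$.
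\end{theorem}

The next result shows that \eqref{div} is sharp for each $k$ and each $V(r)=r^\sigma$. With $\sigma=1$, it shows that the exponent $1/\nu$ cannot be raised, even for polynomial germs.

\begin{proposition}\label{sharp}
Let $k\ge1$ and $\sigma>0$, and suppose that near $p=0\in\mathbb R^k$
\[
T(x^1,\dots,x^k)=(x^1+x^2,\ \dots,\ x^{k-1}+x^k,\ x^k+|x^1|^{1+\sigma}).
\]
Then $p$ is locally maximal, and it obstructs $\omega$ if and only if $\int_0\omega(r)r^{-1-\sigma/k}dr=\infty$.
\end{proposition}

The last theorem needs no differentiable structure. Let $\Sigma_\omega(r)\in[0,\infty]$ be the supremum of $\sum_n\omega(d(x_n,p))$ over all segments contained in the ball $B(p,r)$. A full orbit is \emph{homoclinic} if it tends to $p$ in both directions.

\begin{theorem}\label{t3}
Let $T$ be a continuous map of a compact metric space, and let $p$ be a locally maximal fixed point with at most countably many homoclinic orbits. Then $p$ obstructs $\omega$ if and only if $\lim_{r\to0}\Sigma_\omega(r)>0$.
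\end{theorem}

Countability cannot be dropped. In fact, no condition on the germ of $T$ alone characterizes the obstruction in general.

\begin{proposition}\label{counter}
There are continuous maps $T,T'$ of a compact metric space which coincide near a locally maximal fixed point $p$, with $\Sigma_\omega\equiv\infty$ for $\omega(r)=r$, such that $p$ obstructs $\omega$ for $T'$, while every Lipschitz potential has a continuous sub-action for $T$.
\end{proposition}

After some examples, Section 2 collects the tools and Sections 3--5 prove the theorems. The Appendix contains the existence half of Theorem \ref{t3} and the proofs of the two propositions.

\subsection{Examples}

Condition \eqref{GI} implies \eqref{div} with $k=1$, so the following case of Theorem \ref{t1} contains \cite[Theorem 1]{GI18}.

\begin{corollary}
Let $T:[0,1]\to[0,1]$ be continuous near $0$, with $0<|T(x)-x|\le xV(x)$ for small $x>0$ and $V$ as in Theorem \ref{t1}. If $\int_0\omega(r)\,dr/(rV(r))=\infty$, then $0$ obstructs $\omega$.
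\end{corollary}

In dimension two, \eqref{GI} is no longer sufficient. The germ $(x,y)\mapsto(x+y,y+x^2)$ has $V(r)=r$, yet it obstructs $r^\alpha$ only for $\alpha\le1/2$.

The neutral saddle $w=(x,y)\mapsto(x(1+|w|^s),\,y(1-|w|^s))$, $0<s\le1$, is locally maximal, because $|x|-|y|$ increases strictly away from the origin. By Theorem \ref{t1} it obstructs $r^s$. By Theorem \ref{t2}, every irrational elliptic fixed point of a $C^2$ surface map obstructs $r^{1/2}$. We also obtain a partial converse to the classical existence theorem.

\begin{corollary}\label{per}
Let $T$ be a $C^2$ map of a closed $n$-manifold. If every $1/n$-H\"older potential has a continuous sub-action, then every periodic point is Morse--Bott for its return map.
\end{corollary}

Theorem \ref{t3} applies to every fixed point of an expansive homeomorphism or of a positively expansive map. Indeed, only finitely many full orbits then stay in a small ball around $p$ outside a given finite set of times. It also applies if $T$ is countable-to-one, injective near $p$, and every point other than $p$ leaves some fixed neighborhood of $p$. In that case each homoclinic orbit is determined, up to a shift, by an iterated preimage of $p$.

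\section{Preliminaries}

We write $g[\gamma]$ for the sum of a function $g$ over a segment $\gamma$, $S_ng$ for Birkhoff sums, and $t_+=\max\{t,0\}$. The letters $c,C$ denote positive constants that may change from line to line, but do not depend on the scale under consideration.

\subsection{Some facts about sums along segments}

Put $\phi=\omega(d(\cdot,p))$ and $\phi_{a,b}=(\min\{\phi-a,\,b-\phi\})_+$. Since $\omega$ is subadditive, if the intervals $(a_i,b_i)$ are disjoint and $(t_i)$ is bounded, then $\sum t_i\phi_{a_i,b_i}\in\mathscr C^\omega(X)$. Lipschitz functions also belong to $\mathscr C^\omega(X)$.

\begin{lemma}\label{loc}
Let $N$ be a compact neighborhood of $p$ and let $g\in\mathscr C^\omega(X)$ vanish at $p$. Suppose that
\begin{itemize}
\item[(i)] $\inf_jg[\beta_j]>0$ for some segments $\beta_j$ shrinking to $p$;
\item[(ii)] $\int g\,d\mu\le K\mu(X\setminus N)$ for some $K\ge0$ and all invariant probabilities $\mu$.
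\end{itemize}
Then $p$ obstructs $\omega$. Condition (ii) holds if $g[\gamma]$ is bounded above over the segments in $N$.
\end{lemma}

\begin{proof}
Take a Lipschitz function $\chi\ge0$ vanishing near $p$ and equal to $1$ off $N$. Then $f=g-K\chi$ has $m(f,T)=0=f(p)$. If a continuous $u$ satisfied \eqref{sub} near $p$, summing along $\beta_j$ would give $\limsup g[\beta_j]\le0$. For the last assertion, $S_ng\le C(1+S_n\mathbf 1_{X\setminus N})$; integrate and divide by $n$.
\end{proof}

Call a compact set $N\ni p$ \emph{isolating} if $T$ is continuous near $N$ and the only full orbit in $N$ is the constant one at $p$. It need not be a neighborhood of $p$.

\begin{lemma}\label{iso}
Let $N$ be isolating and let $U$ be an open neighborhood of $p$.
\begin{itemize}
\item[(a)] There is $n_0$ such that $x_0\in U$ for every segment $x_{-n_0},\dots,x_{n_0}$ in $N$. In particular, half-orbits in $N$ tend to $p$.
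\item[(b)] There is a neighborhood $U'$ of $p$ such that every segment in $N$ with both endpoints in $U'$ lies in $U$.
\item[(c)] Let $g_j$ be functions vanishing near $p$ whose supports shrink to $p$, and suppose $g_j[\beta_j]\ge c>0$ with $\beta_j\subset N$. After shortening the $\beta_j$ and passing to a subsequence, the $\beta_j$ shrink to $p$ and $g_i=0$ on $\beta_j$ for $i\ne j$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from compactness. If (b) fails, there are segments with $x_0\notin U$ whose endpoints tend to $p$. Their initial times tend to $-\infty$, since $p$ is fixed. A limit of these segments, continued by $p$ if necessary, is a forbidden full orbit. For (c), shorten $\beta_j$ so that $g_j\ne0$ at both endpoints. Then $p\notin\beta_j$, and $\beta_j$ shrinks to $p$ by (b). Any sufficiently sparse subsequence will do.
\end{proof}

\subsection{Local behavior of almost linear recurrences}

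Let $E^s\oplus E^c\oplus E^u$ be the splitting of $A$ given by the eigenvalues of modulus $<1$, $=1$ and $>1$, and let $A_s,A_c,A_u$ be the restrictions. Choose $\theta<1$ and a norm $|x|=\max\{|x^s|,|x^c|,|x^u|\}$ with $\|A_s\|,\|A_u^{-1}\|\le\theta^2$ and $\|A_c^{\pm1}\|\le\theta^{-1/2}$. If $\eta$ is small and $|x'-Ax|\le\eta|x|$, comparison of the components gives
\begin{equation}\label{cone}
\begin{aligned}
|x^u|=|x|&\ \Longrightarrow\ |x'^u|=|x'|\ \text{ and }\ |x|\le\theta|x'|,\\
|x'^s|=|x'|&\ \Longrightarrow\ |x^s|=|x|\ \text{ and }\ |x'|\le\theta|x|.
\end{aligned}
\end{equation}

The next lemma rests on a discrete analogue of the Nikolskii inequalities for exponential sums \cite{BE00}. The product of averaging operators in its proof is a device from filtering theory (compare \cite{JN09}).

\begin{lemma}\label{lin}
Let $M$ be a real $\nu\times\nu$ matrix. If $c_0\in(0,1/2)$ is small enough and then $\delta>0$ is small enough, the following hold for all integers $J\ge1$.
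\begin{itemize}
\item[(a)] Suppose that the spectrum of $M$ lies on the unit circle, with Jordan blocks of size at most $k$. If $|\xi_n|\le1$ and $|\xi_{n+1}-M\xi_n|\le\delta J^{-k}$ for $0\le n<J$, and $|\xi_J|\ge1$, then $|\xi_n|\ge c_0$ for at least $c_0J$ indices $n<J$.
\item[(b)] If $|\xi_{n+1}-M\xi_n|\le\delta J^{-\nu}(1+|\xi_n|)^2$ for $-J\le n<J$, and $|\xi_0|\ge1$, then $\sum_{|n|\le J}(|\xi_n|-c_0)_+^{1/\nu}\ge c_0J$.
\item[(c)] A continuous map $\Phi$ with $|\Phi(\xi)-M\xi|\le4\delta J^{-\nu}$ on the unit ball has a segment of length $J$ in $\{|\xi|\le c_0/2\}$.
\end{itemize}
In (b) and (c), the constants depend only on $\nu$ and on an upper bound for $\|M\|$.
\end{lemma}

\begin{proof}
Let $Z$ be the shift on sequences and let $I\ge1$ be an integer. Set $a_\lambda=I^{-1}\sum_{n=0}^{I-1}(Z/\lambda)^n$ if $|\lambda|\ge1$, and $a_\lambda=I^{-1}\sum_{n=0}^{I-1}(\lambda/Z)^n$ if $|\lambda|\le1$; either choice is allowed when $|\lambda|=1$. Then $1-a_\lambda=b_\lambda(Z-\lambda)$, where the coefficients of the Laurent polynomial $b_\lambda$ have $\ell^1$ norm at most $I$. Multiplying over the roots of the characteristic polynomial $P$ gives $1=a+bP(Z)$. The coefficients of $a$ are bounded by $2^\nu/I$, and those of $b$ have $\ell^1$ norm at most $I^\nu$. Since $P(M)=0$, the operator $P(Z)$ factors through $Z-M$. Hence
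\begin{equation}\label{nik}
|\xi_0|\le\frac CI\sum_{|n|\le\nu I}|\xi_n|+CI^\nu\max_{-\nu I\le n<\nu I}|\xi_{n+1}-M\xi_n|.
\end{equation}

(a) Repeat the argument on each complex generalized eigenspace, with $P=(Z-\lambda)^k$ and the second choice of $a_\lambda$, which involves only past terms. With $I=\lfloor J/k\rfloor$ we get $|\xi_J|\le CJ^{-1}\sum_{n=0}^J|\xi_n|+C\delta$. For large $J$ this gives $\sum_{n<J}|\xi_n|\ge cJ$, and the claim follows. For bounded $J$, use $|\xi_{J-1}|\ge(1-\delta)/\|M\|$.

(b) Let $n_*$ maximize $(J-|n|)|\xi_n|^{1/\nu}$, and put $s=|\xi_{n_*}|\ge1$. Then $J-|n_*|\ge Js^{-1/\nu}$. For $I=\lfloor Js^{-1/\nu}/2\nu\rfloor$, maximality gives $|\xi_n|\le2^\nu s$ when $|n-n_*|\le\nu I$. If $I=0$, the term $n=n_*$ alone is at least $cJ$. Otherwise apply \eqref{nik} at $n_*$. Its last term is at most $C\delta s\le s/2$, so at least $cI$ of the $|\xi_n|$ exceed $cs$. Since $Is^{1/\nu}\ge cJ$, the claim follows.

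(c) The system $\xi_{n+1}=M\xi_n+\varepsilon_n$, $0\le n<J$, has a solution, linear in $(\varepsilon_n)$, with $\max|\xi_n|\le CJ^\nu\max|\varepsilon_n|$. To see this, triangularize $M$ unitarily, solve the scalar equations in turn (forward if $|\lambda|\le1$, backward otherwise), and take real parts. Now apply Brouwer's theorem on $\{\max|\xi_n|\le c_0/2\}$ with $\varepsilon_n=\Phi(\xi_n)-M\xi_n$.
\end{proof}

\begin{lemma}\label{scale}
Let $v$ be a $C^2$ germ between Euclidean spaces with $v(0)=0$ and $Dv(0)=0$, and let $\kappa>0$. For each small $a'$ with $v(a')\ne0$, there is $a$ with $|a-a'|\le\kappa|a'|$, $v(a)\neq0$ and $\|Dv(a)\|^2\le C|v(a)|$.
\end{lemma}

\begin{proof}
Let $t=\|Dv(a')\|\le C|a'|$. If $t=0$, take $a=a'$. Otherwise choose a unit vector $e$ with $|Dv(a')e|=t$. For a small fixed $\varepsilon$, the values of $v$ at $a'\pm\varepsilon te$ differ by at least $\varepsilon t^2$. At one of these points, $|v|\ge\varepsilon t^2/2$ and $\|Dv\|\le2t$.
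\end{proof}

\section{Proof of Theorem \ref{t1}}

As in \cite{Mor09,GI18}, the potential will change sign on successive annuli. We work in the chart, with the norm of \eqref{cone} and $\phi=\omega(|\cdot|)$.

We may assume that $\omega$ is Dini. If it is not, let $\omega_n(r)=\min\{\omega(r),nr\}$. The numbers $I_n=\int_0^1\omega_n\,dr/r$ are finite and tend to infinity. As $V(0^+)=0$, we can choose $n_j$ with $I_{n_j}\ge1$ and $\int_0\omega_{n_j}V^{-1/k}dr/r\ge2^jI_{n_j}$. Then $\sum_{j\ge1}2^{-j}\omega_{n_j}/I_{n_j}$ is a concave Dini modulus below $\omega$ that satisfies \eqref{div}.

Let $N$ be a small isolating closed ball and let $N_c=\{x\in N:|x^c|=|x|\}$. On $N_c$ we have $c|x|\le|Tx|\le C|x|$.

\emph{Step 1: $N_c$ contains a non-constant half-orbit.} Extend $(T-A)|_N$ to a continuous map $W$ of the whole vector space with $|W(x)|\le\eta|x|$, and let $T_t=A+tW$, $0\le t\le1$. Fix $y\in E^c\setminus\{0\}$ and $n\ge1$. By \eqref{cone}, the map $z\mapsto(T_t^n(y+z))^u$ does not vanish on the sphere $|z|=|y|$ of $E^u$. It is a linear isomorphism for $t=0$, so by degree theory it has a zero $z$ inside this sphere for $t=1$. (If $E^u=0$, take $z=0$.) By \eqref{cone}, the first $n$ iterates of $y+z$ lie in the cone $|x^c|=|x|$. Letting $n\to\infty$ gives a forward $T_1$-orbit in this cone, starting at norm $|y|$.

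If one such orbit stays in $N$, we are done. Otherwise stop each of them just before it leaves $N$ and let $y\to0$. A limit is a non-constant backward half-orbit. For $X=[0,1]$ we have $N_c=N$, and only this last argument is needed.

\emph{Step 2: every non-constant half-orbit in $N_c$ has $\sum\phi(x_n)=\infty$.} List its central components as $y_0,y_1,\ldots\to0$, reversing time if necessary. None of them vanishes, and $|y_n-My_{n+1}|\le C|y_{n+1}|V(C|y_{n+1}|)$ with $M=A_c$ or $M=A_c^{-1}$. For small $r$, let $n$ be the last index with $|y_n|\ge r$. Lemma \ref{lin}(a) applies to $y_{n+J}/r,\dots,y_n/r$ with $J=\lfloor cV(Cr)^{-1/k}\rfloor$, and yields
\[
\#\{n:\ cr\le|y_n|\le r\}\ge cV(Cr)^{-1/k}.
\]
Integrate against $\omega(r)\,dr/r$. Since $\omega(Cr)\le C\omega(r)$ for $C\ge1$, the left side gives at most $C\sum\omega(|y_n|)$, and the right side diverges by \eqref{div}.

\emph{Step 3: the potential.} For each small $b>0$ there is $a\in(0,b)$ such that
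\begin{equation}\label{cross}
\phi_{a,b}[\gamma]\ge1\quad\text{for each segment $\gamma\subset N_c$ meeting both $\{\phi\ge b\}$ and $\{\phi\le a\}$.}
\end{equation}
Otherwise, letting $a\to0$ would produce a non-constant half-orbit in $N_c$ with $\sum\phi_{0,b}(x_n)\le1$, contrary to Step 2.

Choose such pairs with $b_1>a_1>b_2>\cdots\to0$ and $b_1$ small. Put $h_i=\phi_{a_i,b_i}$ and $s_i=\sup_{\gamma\subset N_c}h_i[\gamma]$. Then $s_i\ge1$ by Step 1, and $s_i<\infty$ by Lemma \ref{iso}(a). By Lemma \ref{iso}(c), we may assume that there are segments $\beta_i$ shrinking to $p$ with $h_i[\beta_i]\ge s_i/2$, on which the other $h_l$ vanish. Define
\[
g=\sum_{j\ge1}\big(h_{2j}/s_{2j}-h_{2j+1}\big)\in\mathscr C^\omega(X).
\]
Then $g[\beta_{2j}]\ge1/2$. A segment $\gamma\subset N_c$ that meets $l$ even annuli crosses at least $l-1$ odd ones, so $g[\gamma]\le1$ by \eqref{cross}.

By \eqref{cone}, any segment in $N$ consists of an initial part that decays geometrically, a part in $N_c$, and a final part that grows geometrically. Since $|g|\le\phi$ and $\omega$ is Dini, its sum is at most $1+2\sum_{n\ge0}\omega(\theta^n)<\infty$. Lemma \ref{loc} completes the proof. \qed

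\section{Proof of Theorem \ref{t2}}

\subsection{Reduction to the center manifold}

A $C^2$ map, invertible or not, has a locally invariant $C^2$ manifold through $p$ tangent to $E^c$ (see \cite{Jam03}). Straightening it gives coordinates $x=(y,x^h)\in E^c\times(E^s\oplus E^u)$ in which
\begin{equation}\label{cm}
|T(y,x^h)-(F(y),Ax^h)|\le\eta|x^h|,
\end{equation}
with $\eta$ arbitrarily small near $p$. Here $A=DT(p)$, the map $F$ is $C^2$, and $DF(0)=A_c$. Using a cut-off, we extend the germ of $F$ to a $C^2$ diffeomorphism of $E^c$ such that $F^{\pm1}$ are $\theta^{-2/3}$-Lipschitz.

Let $x_0,\dots,x_l$ be a segment in a small ball $N$. Applying \eqref{cone} to its hyperbolic components gives $|x_n^h|\le\theta^{\min\{n,l-n\}}$. Let $(\bar y_n)$ be the $F$-orbit that agrees with $(y_n)$ at time $\lfloor l/2\rfloor$. Summing the errors in \eqref{cm} outward from that time, we obtain
\begin{equation}\label{shadow}
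|y_n-\bar y_n|\le C\theta^{\min\{n,l-n\}}.
\end{equation}
The bound on $x_n^h$ also shows that every full orbit in $N$ lies on the center manifold. Hence $p$ is Morse--Bott exactly when $F^q=\Id$ near $0$ for some $q\ge1$.

Suppose that this is the case, and let $f$ be $\alpha$-H\"older with $m(f,T)=0$. Then $S_qf\le0$ on the center manifold, so $S_qf\le C|x^h|^\alpha$ near $p$. By \eqref{cm}, the function $w=|x^u|^\alpha-|x^s|^\alpha$ satisfies $w\circ T-w\ge c|x^h|^\alpha$ near $p$. Moreover $f-S_qf/q=w'-w'\circ T$, where $w'=q^{-1}\sum_{i<q}S_if$. Thus $Kw-w'$ solves \eqref{sub} near $p$ for large $K$. This proves the first assertion.

From now on no iterate of $F$ is the identity near $0$, and $\alpha=1/\nu$. A \emph{cell} with constant $K$ consists of functions $g,u$ on $E^c$ and an $F$-segment $\beta$ such that
\[
g\le u\circ F-u,\qquad|u|\le K,\qquad g[\beta]\ge1/K,
\]
and $g$ has $\alpha$-H\"older constant at most $K$. We require that $\beta$ and the supports of $g$ and $u$ lie in a compact subset of $E^c\setminus\{0\}$. The function $u$ need not be continuous.

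\emph{It suffices to find cells with a common constant in arbitrarily small balls around $0$.} Indeed, add up a sequence of them lying in disjoint annuli. The sum $g$ is $\alpha$-H\"older, vanishes at $0$, and has sum at most $2K$ on every $F$-segment. By \eqref{shadow}, the function $(y,x^h)\mapsto g(y)$ has sums bounded above on the $T$-segments in $N$. Extend it to $X$ by a cut-off and apply Lemma \ref{loc}.

If $u$ is bounded, $u\circ F-u$ has bounded H\"older constant, and $u$ varies by at least $1$ along a segment, then $\pm u$ gives a cell. Series of coboundaries are a familiar source of counterexamples \cite{BJ02,JZ26}, and they cover the first three of our four cases. Below, $E^c$ carries a suitable Euclidean norm.

\subsection{Cells given by coboundaries}

\emph{Case 1: $A_c^q=\Id$ for some $q\geq1$.} Apply Lemma \ref{scale} to $v=F^q-\Id$. We get points $a$ arbitrarily near $0$ such that, for $\rho=\kappa|v(a)|^{1/2}$ with $\kappa$ small and fixed, $0<\rho\le|a|/2$ and
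\[
|v-v(a)|\le|v(a)|/2,\qquad\|Dv\|\le C\rho\qquad\text{on }B(a,\rho).
\]
Let $w\ge0$ be a standard smooth bump with $w(a)=1$, supported in $B(a,\varepsilon\rho)$, where $\varepsilon=1/(30q)$. Put $u=\sum_{i<q}w\circ F^i$. The derivative of $u\circ F-u=w\circ F^q-w$ is bounded by $C\rho^{-2}|v|+C\rho^{-1}\|Dv\|\le C$.

Let $J=\lfloor\rho/(4|v(a)|)\rfloor$, which is large. An $F^q$-orbit entering $B(a,\varepsilon\rho)$ stays in $B(a,\rho)$ for $J$ steps, and advances by at least $|v(a)|/2$ in the direction of $v(a)$ at each step. So at most $20\varepsilon J$ among $J$ consecutive terms of an $F^q$-orbit lie in the support of $w$. Therefore $u(F^{qn}a)=0$ for some $n<J$, while $u(a)\ge1$. This gives a cell.

\medskip
\emph{Case 2: $A_c$ is diagonalizable over $\mathbb C$ and has infinite order.} We may assume that $A_c$ is orthogonal. It rotates some plane, identified with $\mathbb C$, by an angle $2\pi\vartheta$ with $\vartheta$ irrational. In particular $\alpha\le1/2$. For a small fixed $\varepsilon<1/2$, we have $\|DF^n-A_c^n\|\le1/2$ on $B(0,2r)$ whenever $r$ is small and $|n|\le4\varepsilon/r$. Let $a_n=F^n(r)$, where $r\in\mathbb C$ is real and positive. We claim that for arbitrarily small $r$,
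\begin{equation}\label{sep}
|a_q-a_0|\ge r^2\qquad\text{for all }1\le q<\varepsilon/r.
\end{equation}

The projections of the $a_n$ to the plane have modulus at least $r/2$. They have arguments $2\pi t_n$, continuous in $r$, with $t_0=0$ and $t_{n+1}-t_n=\vartheta+O(r)$. Suppose that $q$ violates \eqref{sep}. For $0\le n\le2\varepsilon/r$ we have $|a_{n+q}-a_n|\le2r^2$, so $t_{n+q}-t_n$ is within $r$ of an integer $l$. This integer does not depend on $n$, and $l/q=\vartheta+O(r)$.

Let $(q',l')$ be another such pair for the same $r$. Starting at $n=0$, repeat $q+q'$ times the move $n\mapsto n+q$ if $n<q'$, and $n\mapsto n-q'$ otherwise. This is a rotation of $\mathbb Z/(q+q')\mathbb Z$, so we return to $0$, after $q'$ moves of the first kind and $q$ of the second. Hence $|q'l-ql'|\le(q+q')r<1$, that is, $l/q=l'/q'$. The violation of \eqref{sep} by a given $q$ is an open condition on $r$. If the claim failed, $l/q$ would thus be locally constant on an interval $(0,r_0)$, hence constant and equal to $\vartheta$. This is impossible.

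For $r$ satisfying \eqref{sep}, let $J=\lfloor\varepsilon/3r\rfloor$ and $w(y)=(1-4|y-a_0|/r^2)_+$. The functions $w\circ F^{-n}$, $|n|\le J$, have disjoint supports and are $Cr^{-2}$-Lipschitz. Put
\[
u=\sum_{|n|\le J}(1-|n|/J)\,w\circ F^{-n}.
\]
Then $u\circ F-u=J^{-1}\sum_{n=-J}^{J-1}\pm\,w\circ F^{-n}$ has $\frac12$-H\"older constant at most $C/(Jr)\le C$. Since $u(a_{-J})=0$ and $u(a_0)=1$, we have a cell.

\medskip
\emph{Case 3: $A_c$ has non-trivial Jordan blocks, none of them for the eigenvalues $\pm1$.} Their maximal size $k$ satisfies $2k\le\nu$. Write $A_c=\Theta(\Id+Y)$, where $\Theta$ is an isometry commuting with $Y$ and $Y^k=0$. For small $\varepsilon$, the norm $\|y\|=\max_{0\le i<k}\varepsilon^{-i}|Y^iy|$ satisfies
\[
|y|\le\|y\|\le C\varepsilon^{1-k}|y|,\qquad\|\Theta y\|=\|y\|,\qquad\|Yy\|\le\varepsilon\|y\|.
\]
Let $r=\kappa\varepsilon^k$, with $\kappa$ small and fixed. For $\|y\|\le10r$ we have $\|F^{\pm1}y-A_c^{\pm1}y\|\le C\kappa\varepsilon r$, with $C$ independent of $\kappa$. Take $u(y)=\big(1-2\big|\|y\|/r-1\big|\big)_+$. Then $u\circ F-u$ is $O(\varepsilon)$ and has Lipschitz constant $O(\varepsilon^{1-2k})$. By interpolation, its $\frac1{2k}$-H\"older constant is bounded.

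Choose $e'$ such that $e=Ye'$ is a unit vector in $\ker Y$. The point $y_0=\varepsilon re'$ has $u(y_0)=1$, and $A_c^ny_0=\varepsilon r\Theta^n(e'+ne)$. By induction, $\|F^ny_0-A_c^ny_0\|\le C\kappa n\varepsilon(1+\varepsilon)^nr\le r$ for $n\le3/\varepsilon$. Hence $u(F^ny_0)=0$ for $n=\lfloor3/\varepsilon\rfloor$, and we have a cell.

\subsection{Cells for a real Jordan block}

\emph{Case 4: $A_c$ has a non-trivial Jordan block for the eigenvalue $1$ or $-1$.} Let $G=F$ or $G=F^2$ respectively, and let $e$ be a unit eigenvector of that block. Put
\[
M=DG(0),\qquad E^0=\ker(M-\Id),\qquad E^1=\operatorname{im}(M-\Id).
\]
Then $e\in E^0\cap E^1$. Fix a thin open cone $\Gamma$ around the ray through $e$. When $G=F^2$, we take it so thin that $F(\Gamma)\cap\Gamma=\emptyset$ near $0$. A cell for $G$ inside $\Gamma$ then gives a cell for $F$: replace $u$ by $u+u\circ F$ and interlace $\beta$ with $F\beta$. So we work with $G$, and all segments below are $G$-segments. We fix $c_0,\delta$ as in Lemma \ref{lin}, valid in (a) for $M$ and $M|_{E^1}$, and in (b), (c) for all matrices near $M$.

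\begin{lemma}\label{seal}
Let $r$ be small and let $\xi$ be a vector-valued $C/r$-Lipschitz map on a ball around $0$, such that $\{|\xi|\le2\}$ is a compact subset of $\Gamma$ close to $0$. Put $Q=\{|\xi|\le1\}$. Suppose that
\begin{itemize}
\item[(i)] each segment in $Q$ of length $J\le cr^{-\alpha}$ whose next point is outside $Q$ has at least $c_0J$ points with $|\xi|\ge c_0$;
\item[(ii)] some function $h$ on $Q$, with $|h|\le Cr^\alpha$ and $\alpha$-H\"older constant at most $C$, satisfies $h[\gamma]\le C$ for all segments in $Q$, and $h[\beta]\ge c$ for a segment $\beta\subset\{|\xi|\le c_0/2\}$.
\end{itemize}
Then $\{|\xi|\le2\}$ contains a cell for $G$ whose constant does not depend on $r$.
\end{lemma}

\begin{proof}
Take Lipschitz functions $\psi_1,\psi_2$ with values in $[0,1]$, such that $\psi_1=1$ on $[0,c_0]$, $\psi_1=0$ on $[1,\infty)$, $\psi_2=1$ on $[c_0,1]$ and $\psi_2=0$ outside $(c_0/2,2)$. For a large constant $K$, put
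\[
g=\psi_1(|\xi|)h-Kr^\alpha\psi_2(|\xi|).
\]
This function has bounded H\"older constant, $g[\beta]=h[\beta]$, and $g\le0$ off $Q$. On $Q$ we have $g\le h-\frac K2r^\alpha\mathbf 1_{\{|\xi|\ge c_0\}}$.

A segment $\gamma\subset Q$ of length $J$ has $h[\gamma]\le C\min\{1,Jr^\alpha\}$. If its next point is outside $Q$, then (i), applied to its final part, gives $g[\gamma]\le(C-cK)\min\{1,Jr^\alpha\}\le0$. Let $u(y)$ be the supremum of $g[\gamma]$ over the segments in $Q$ that immediately precede $y$, including the empty one. Then $0\le u\le C$, $u=0$ off $Q$, and $g\le u\circ G-u$.
\end{proof}

Let $\Pi_0,\Pi_1$ be the orthogonal projections onto $E^0,E^1$. The functions $s=\Pi_0y$ and $z=\Pi_1(Gy-y)$ are $C^2$ coordinates near $0$, since their joint differential $(\Pi_0,M-\Id)$ is invertible. Write
\[
Gy-y=z+v(s,z),\qquad v\in(E^1)^\perp.
\]
Then $v$ is $C^2$, with $v(0)=0$ and $Dv(0)=0$. Fix a cone $\Gamma_0\subset E^0$ around the ray through $e$, much thinner than $\Gamma$. There are two possibilities.

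\medskip
\emph{(4a) $v(s,0)=0$ for all small $s\in\Gamma_0$.} These points $(s,0)$ are fixed by $G$. So for $s\in\Gamma_0$, in the new coordinates,
\[
G(s,z)=(s+\Pi_0z,\ Mz)+O\big((|s|+|z|)|z|\big).
\]
Let $R=r^{1-\alpha}=r^{(\nu-1)\alpha}$. For a small fixed $\kappa$, define
\[
\xi=(\xi',\xi'')=\Big(\frac{s-Re}{\kappa R},\ \frac{z-re}{\kappa r}\Big),
\]
with the maximum norm. Recall that $Me=e=\Pi_0e$. At each step from a point of $Q$, the component $\xi'$ moves by $O(r^\alpha)$ and advances by at least $cr^\alpha$ in the direction $e$, while $\xi''$ becomes $M\xi''+O(r^{(\nu-1)\alpha})$.

Since $\dim E^1\le\nu-1$, Lemma \ref{lin}(a) gives condition (i) when the exit is due to $\xi''$. When it is due to $\xi'$, all the last $cr^{-\alpha}$ points have $|\xi'|\ge1/2$. Segments in $Q$ have length at most $Cr^{-\alpha}$. The orbit starting at $\xi=0$ satisfies $|\xi'_n|\le Cnr^\alpha$ and $|\xi''_n|\le C(nr^\alpha)^{\nu-1}$ while in $Q$, so it stays in $\{|\xi|\le c_0/2\}$ for $cr^{-\alpha}$ steps. Thus (ii) holds with $h\equiv r^\alpha$.

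\medskip
\emph{(4b) $v(s,0)\ne0$ for arbitrarily small $s\in\Gamma_0$.} Lemma \ref{scale}, applied to $v(\cdot,0)$, gives points $a$ well inside $\Gamma$ and arbitrarily near $0$, with coordinates $(s_a,0)$, such that
\[
\varrho^2:=|Ga-a|=|v(s_a,0)|>0,\qquad\|\partial_sv(s_a,0)\|\le C\varrho,\qquad\varrho\le C|a|.
\]
Take $r=\kappa|a|$, with $\kappa$ small and fixed, and $\xi=(y-a)/r$. On $Q$ we have $\xi\circ G=M\xi+O(r)$, so Lemma \ref{lin}(a) gives (i).

To verify (ii), consider the linear map $\Lambda=\Id-\Pi_1-\partial_zv(s_a,0)\Pi_1$. By Taylor's formula,
\[
\Lambda(Gy)-\Lambda y=v(s_a,0)+O(\varrho|y-a|+|y-a|^2).
\]
Let $\rho=\kappa'\varrho$ and $\zeta=(y-a)/\rho$. We fix $\kappa'$ so small that $\rho\le c_0r/2$ and the error above is at most $\varrho^2/2$ on $\{|\zeta|\le1\}$. There $\Lambda y$ drifts in a fixed direction. Hence the segments in $\{|\zeta|\le1\}$ have bounded length, with a bound depending on $a$.

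On $Q$ we have $|\zeta\circ G-DG(a)\zeta|\le C\rho(1+|\zeta|)^2$. So parts (b) and (c) of Lemma \ref{lin} apply to $\zeta$, with an integer $J$ such that $c\le J\rho^\alpha\le1$. For $t\in[0,1]$ and a large constant $K$, set
\[
h_t=\rho^\alpha\big(t\,(c_0-|\zeta|)_+^\alpha-K(|\zeta|-c_0)_+^\alpha\big).
\]
The maximum of $h_t[\gamma]$ over the segments in $\{|\zeta|\le1\}$ is continuous in $t$. It is non-positive for $t=0$. By Lemma \ref{lin}(c), for $t=1$ it is at least a constant $c_1\in(0,1]$ independent of $a$ and $K$. Let $h=h_t$, with $t$ chosen so that this maximum equals $c_1$.

It remains to bound $h[\gamma]$ for $\gamma\subset Q$. Cut $\gamma$ into consecutive blocks of $J$ points, the last one possibly shorter. Mark a block if it contains a point with $|\zeta|>1$ and has a full block on each side. Let $b$ be the number of marked blocks. Remove the marked blocks, their neighbors, the first block and the last two: at most $3b+3$ blocks in all.

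What is left consists of at most $3b+3$ segments in $\{|\zeta|\le1\}$, each with sum at most $1$. On each removed block, the positive term of $h$ contributes at most $1$. By Lemma \ref{lin}(b), the negative term contributes at most $-Kc_0J\rho^\alpha b/3$ on the removed blocks. Therefore $h[\gamma]\le6b+6-cKb\le6$ for large $K$, which proves (ii).

In both subcases Lemma \ref{seal} provides the required cells. \qed

\begin{proof}[Proof of Corollary \ref{per}]
If a point $p$ of minimal period $q$ is not Morse--Bott, construct $g$ as above for $T^q$, with support close to $p$. Its sums are bounded above on the $T$-segments in a small neighborhood of the orbit of $p$. The proof of Lemma \ref{loc} applies, with $\chi$ vanishing near that orbit. Finally, $1/\nu\ge1/n$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

If $\Sigma_\omega(r)\to0$, there is no obstruction by Lemma \ref{exist} in the Appendix. Suppose then that $\Sigma_\omega(r)>c_1>0$ for all $r$, and fix an isolating neighborhood $N$. We can choose inductively $b_1>a_1>b_2>\cdots\to0$ and segments $\gamma_i\subset\{a_i<\phi<b_i\}\subset N$ such that $h_i=\phi_{a_i,b_i}$ satisfies $h_i[\gamma_i]>c_1$.

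Let $\mathcal E_i$ be the linear span of $\{h_l:l\ge i\}$, with the norm $\|g\|=\sup_{\gamma\subset N}|g[\gamma]|$. This norm is finite by Lemma \ref{iso}(a). The coefficients of $g=\sum t_lh_l$ satisfy $|t_l|\le\|g\|/c_1$.

Call $(g_j)\subset\mathcal E_1$ a \emph{block sequence} if $c\le\|g_j\|\le C$ and each $g_j$ involves only indices larger than those of its predecessors. Every signed subseries of $\sum g_j$ then belongs to $\mathscr C^\omega(X)$. By Lemma \ref{iso}(c), one of them satisfies condition (i) of Lemma \ref{loc}. So we need a block sequence all of whose signed subseries satisfy condition (ii).

Let $H_\ell$ be the set of full orbits with $x_n\in N$ for all $n\notin[0,\ell]$. It is compact, and it is countable because its elements are homoclinic. By Lemma \ref{iso}(a), the formula $R_\ell g((x_n))=\sum_{n\in\mathbb Z}g(x_n)$ defines an operator $R_\ell:\mathcal E_1\to C(H_\ell)$, of norm at most $\ell+2$.

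\medskip
\emph{Case 1: some $R_\ell$ is bounded below on some $\mathcal E_i$.} Pe{\l}czy\'nski and Semadeni \cite{PS59} proved that, for a countable compact metric space $H$, every infinite-dimensional closed subspace of $C(H)$ contains an isomorphic copy of the Banach space of null sequences. So the completion of $\mathcal E_i$ contains a sequence equivalent to the unit vector basis of that space. This sequence is weakly null, hence each coefficient $t_l$ tends to zero along it. A subsequence can therefore be approximated, with summable errors, by a block sequence $(g_j)$. The finite signed sums of the $g_j$ are bounded in norm, and the last assertion of Lemma \ref{loc} applies.

\medskip
\emph{Case 2: no $R_\ell$ is bounded below on any $\mathcal E_i$.} We construct a block sequence and integers $1=L_0<L_1<\cdots$. Given $L_{j-1}$, put $\ell=2^jL_{j-1}$. Choose $g_j$ with $\|g_j\|=1$ and $\|R_\ell g_j\|<2^{-j}$, supported so near $p$ that the points of its support stay in $N$ for $L_{j-1}$ steps. Let $n_0$ be given by Lemma \ref{iso}(a) for a neighborhood of $p$ on which $g_j=0$. By compactness there is $L_j>\ell+2n_0$ such that
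\begin{equation}\label{hom}
\Big|\sum_{n=-n_0}^{\ell+n_0}g_j(x_n)\Big|<2^{-j}
\end{equation}
for every full orbit that lies in $N$ at the times $[-L_j,L_j]\setminus[0,\ell]$.

Fix $j$ and a full orbit. Call a maximal run in $N$ \emph{short}, \emph{medium} or \emph{long} according as its length is less than $L_{j-1}$, belongs to $[L_{j-1},L_j)$, or is at least $L_j$. The function $g_j$ vanishes on short runs. Cut the orbit at the middle of each finite long run. Consider a piece between consecutive cuts, with $b$ medium runs and $l\ge1$ points outside $N$. Its sum has absolute value at most $b+2$.

If $b=0$ and $l\le2^j$, shift time so that the first point outside $N$ is $x_0$. All $l$ such points then occur during $[0,\ell]$, and the sum over the piece is the one in \eqref{hom}. So in all cases the sum has absolute value at most $3b+2^{1-j}l$.

Let $D_j$ be the set of points outside $N$ that are immediately followed by a medium run. The two incomplete pieces at the ends of a segment also obey the bound $b+2$. Hence
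\[
|S_ng_j|\le3S_n\mathbf 1_{D_j}+2^{1-j}S_n\mathbf 1_{X\setminus N}+C
\]
at every point of a full orbit, and thus on the support of any invariant probability $\mu$. Integrate and divide by $n$. Since the sets $D_j$ are disjoint, we obtain $\sum_j|\int g_j\,d\mu|\le5\mu(X\setminus N)$. This gives (ii) for every signed subseries. \qed

\section*{Appendix: On the existence of sub-actions}

\begin{lemma}\label{exist}
If $p$ is locally maximal and $\Sigma_\omega(r)\to0$, then some continuous $u$ satisfies $u\circ T-u\ge\phi$ near $p$. Consequently $p$ does not obstruct $\omega$.
\end{lemma}

\begin{proof}
Let $N$ be an isolating neighborhood. By Lemma \ref{iso}(b), there are radii $r_j\downarrow0$ such that $(\phi\mathbf 1_{B(p,r_j)})[\gamma]\le2^{-j}$ for all segments in $N$. Using a partition of unity, write $\phi=\sum_j\phi_j$ near $p$, where $\phi_j$ is continuous, vanishes near $p$, and $0\le\phi_j\le\phi\mathbf 1_{B(p,r_j)}$.

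Take a continuous $\chi:X\to[0,1]$, supported in the interior of $N$ and equal to $1$ on an open neighborhood $U$ of $p$. The functions $\chi_n=\prod_{i=0}^n\chi\circ T^i$ are continuous. Fix $j$, and take $n_0$ from Lemma \ref{iso}(a) for a neighborhood of $p$ on which $\phi_j=0$. Put
\[
v=\sum_{n\ge0}\chi_n\,\phi_j\circ T^n,\qquad w=\sum_{n<n_0}\chi_n\,\phi_j\circ T^n,\qquad u_j=-\chi_{2n_0}w+(1-\chi_{2n_0})(2^{-j}-v).
\]
We have $0\le w\le v\le2^{-j}$, so $|u_j|\le2^{-j}$. On $U$, we have $\chi_{2n_0}\circ T\le\chi_{2n_0}$ and $v-v\circ T=\phi_j$. Also $w-w\circ T=\phi_j$ at the points of $U$ where $\chi_{2n_0}>0$. Since $-w\le0\le2^{-j}-v$, it follows that $u_j\circ T-u_j\ge\phi_j$ on $U$.

Let $U'$ be given by Lemma \ref{iso}(b), and let $x\in U'$. If the orbit of $x$ leaves $N$, then $v$ is a finite sum near $x$. Otherwise the orbit stays in $U$, so $\chi_{2n_0}(x)=1$. In both cases $u_j$ is continuous at $x$. Thus $u=\sum u_j$ is continuous near $p$, and we extend its germ continuously to $X$. The last assertion follows from $f-f(p)\le C\phi$.
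\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We use the test function method of \cite{MP01}. Along a segment $(x_n)$ in the unit ball, the first coordinate $s_n$ satisfies $\Delta^ks_n=|s_n|^{1+\sigma}$, where $\Delta$ is the forward difference, and $x_n=(s_n,\Delta s_n,\dots,\Delta^{k-1}s_n)$. Suppose that the segment includes the times $|n|\le2L+k$, with $L$ large.

Take a smooth $\psi:\mathbb R\to[0,1]$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Let $w_n=\psi(n/L)^l$, with $l\ge k(1+\sigma)/\sigma$ an integer. Then
\[
|\Delta^kw_{n-k}|\le CL^{-k}\big(\psi(n/L)+1/L\big)^{l-k}\le CL^{-k}w_n^{1/(1+\sigma)}+CL^{-l}.
\]
By summation by parts and H\"older's inequality, $Z=\sum w_n|s_n|^{1+\sigma}$ satisfies
\[
Z\le CL^{-k+\sigma/(1+\sigma)}Z^{1/(1+\sigma)}+CL^{1-l}.
\]
Hence $Z\le CL^{1-k(1+\sigma)/\sigma}$. This exponent is negative, so $p$ is locally maximal. The ``if'' part now follows from Theorem \ref{t1}.

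The same bound shows that the average of $|x_n|$ over $|n|\le L-k$ is at most $CL^{-k/\sigma}$. Apply this with $L=2^{i-2}$ around the times whose distance to the nearer end of the segment lies in $[2^i,2^{i+1})$. Jensen's inequality gives, for all large $j$,
\[
\Sigma_\omega(r)\le2^{j+1}\omega(r)+C\sum_{i\ge j}2^i\omega(2^{-ik/\sigma}).
\]
If $\int_0\omega(r)r^{-1-\sigma/k}dr<\infty$, the series converges. Then $\Sigma_\omega(r)\to0$, and Lemma \ref{exist} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Give $\{0,1\}^{\mathbb N}$ the usual metric with base $2$, and let $\varsigma$ be the shift. Put $a(x)=1/(n+1)$ if $x$ begins with $0^n1$, and $a(0^\infty)=0$. Let $X\subset\{0,1\}^{\mathbb N}\times[0,1]$ consist of the points $[x,t]=(x,a(x)t)$, $t\in[0,1]$, with the sum metric. With $\tau$ the full tent map, define
\[
T[x,t]=[\varsigma x,\tau t],\qquad p=(0^\infty,0).
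\]
The map $T$ is continuous, and the open and closed set $N=\{x_0=0\}$ is isolating. Segments with $t=2/3$ give harmonic sums, so $\Sigma_\omega\equiv\infty$. Let $T'=T$ on $N$ and $T'=\Id$ elsewhere. It has no non-constant homoclinic orbit, so Theorem \ref{t3} gives the obstruction for $T'$.

Now let $f$ be Lipschitz with $m(f,T)=0$, so that $f(p)\le0$. For $z\ne p$, define, as in \cite{CLT01},
\[
u(z)=\sup\{S_nf(y):n\ge0,\ T^ny=z\}\ge0.
\]
Then \eqref{sub} holds on the dense set $X\setminus T^{-1}p$. If $a(x)=a(x')\ne0$, the sums along corresponding inverse branches of $[x,t]$ and $[x',t']$ differ by at most
\begin{equation}\label{dist}
C\big(d(x,x')+|t-t'|\big).
\end{equation}
Given an inverse branch of a point outside $N$, extend it by one step so that its word begins with $1$, and compare it with the periodic orbit fixed by this branch. That orbit has non-positive sum. So \eqref{dist} shows that $u$ is bounded off $N$.

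Suppose that $f(p)=0$. The orbit of a point $[x,0]\ne p$ leaves $N$ with $\sum|f|\le C$. By \eqref{dist}, $u$ is therefore bounded and continuous on $X\setminus\{p\}$. Take $z=[0^n1x,t]$ and $z'=[0^{n'}1x',t']$ with $n'>n+l$. Go backward from $z$ for $n'-n$ steps, prepending zeros. Use the branch $t\mapsto t/2$ except in the last $l$ steps, which we choose so as to arrive within $2^{-l}$ of $t'$. This gives
\[
u(z)\ge u(z')-C\big(2^{-n}+(l+1)/n+2^{-l}\big).
\]
Letting $n'$, $n$ and $l$ tend to infinity in this order, we get $\liminf_{z\to p}u\ge\limsup_{z\to p}u$. Thus $u$ extends to a continuous sub-action.

Suppose finally that $f(p)<0$. Choose $\varepsilon>0$ and $n_0$ such that $f\le-\varepsilon$ wherever $x$ begins with $0^{n_0}$. Sums over segments in $N$ are bounded above, so $u$ is again bounded and continuous off $p$. Put $w=\min\{\sup u,\ \varepsilon(n-n_0)_+\}$ where $x$ begins with $0^n1$. Wherever $w>0$ we have $w\circ T\ge w+f$. Hence $\max\{u,w\}$ satisfies \eqref{sub} off $T^{-1}p$. It is constant near $p$, so it extends to a continuous sub-action.
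\end{proof}

\end{document}
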